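\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\krv}{\mathfrak{krv}_2}
\newcommand{\krvs}{\mathfrak{krv}^{\mathrm{sym}}_2}

\begin{document}
\title{Double antipodes and a quotient coalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of a theorem of Ren: for a Lie series $\psi$ starting in degree at least $3$, the harmonic antipode sends the regularization $\psi_*$ to $-\psi_*$ if and only if
$$[\psi(x,y),x]+[\psi(z,y),z]=0,\qquad z=-x-y.$$
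Both implications are read off from one congruence in the free algebra $A$ on $x,y$, taken modulo the coideal $zA+Ax$. We then deduce directly that the double shuffle Lie algebra $\dmr$ embeds in the symmetric Kashiwara--Vergne Lie algebra $\krvs$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multiple zeta values and the double shuffle Lie algebra}
A multiple zeta value is both an iterated integral and a nested sum. A product of two such numbers can therefore be expanded in two ways, and comparing the expansions gives the regularized double shuffle relations \cite{IKZ}. G.~Racinet \cite{Racinet} expressed these relations by means of two Hopf algebras, the shuffle one and the harmonic one. His Lie algebra $\dmr$ consists of the Lie series $\psi(x,y)$, starting in degree at least $3$, whose regularization $\psi_*$ is primitive for the harmonic coproduct.

\subsection{The special derivation property and the Kashiwara--Vergne Lie algebra}
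Put $z=-x-y$. The equation
\begin{equation}\label{eq:special}
[\psi(x,y),x]+[\psi(z,y),z]=0
\end{equation}
says that the derivation $x\mapsto[\psi(x,y),x]$, $z\mapsto[\psi(z,y),z]$ kills $y$. Up to skew-symmetry, it is one of the equations by which V.~Drinfeld \cite{Drinfeld} defined the Grothendieck--Teichm\"uller Lie algebra. Derivations of this kind are called special. The Kashiwara--Vergne Lie algebra $\krv$ of A.~Alekseev and C.~Torossian \cite{AT} consists of the special derivations that satisfy a divergence condition.

L.~Schneps \cite{Schneps2012} derived an embedding $\dmr\hookrightarrow\krv$ from a statement of J.~\'Ecalle \cite{Ecalle}, which amounts to saying that the elements of $\dmr$ give special derivations. That statement was proved independently by Schneps \cite{Schneps2025}, by B.~Enriquez and H.~Furusho \cite{EF}, and by H.~Kawamura \cite{Kawamura}. M.~Ren \cite{Ren} then found that it depends only on the harmonic antipode $S_*$.

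\subsection{Main results}
Our purpose is to give a simpler proof of Ren's theorem. We write $\mathbb{L}^{\ge 3}(x,y)$ for the space of Lie series whose terms all have degree at least $3$. The other notation is recalled in Section \ref{sec:preliminary}.

\begin{Th}[{\cite[Theorem 1.2]{Ren}}]\label{th:main}
Let $\psi\in\mathbb{L}^{\ge3}(x,y)$. Each of the conditions below implies the other.
\begin{enumerate}
\item $S_*(\psi_*)=-\psi_*$.
\item $[\psi(x,y),x]+[\psi(-x-y,y),-x-y]=0$.
\end{enumerate}
\end{Th}

We know of two earlier proofs. Ren turns both conditions into identities between coefficients of words. He compares them using a lexicographic argument on Lie polynomials and a linear system of shuffle relations. Kawamura and T.~Maesaka \cite{KM} obtain the theorem within a larger theory. As outlined in their introduction, they identify the inertia condition of \cite{EF} with Bouillot's reduction relations for multitangent functions, and they interpret an involution of Enriquez and Furusho in those terms.

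We work instead in the quotient of $A=\K\langle x,y\rangle$ by $zA+Ax$, and use the fact that this quotient is a \emph{coalgebra}. Let $\psi$ be homogeneous of degree $n$, and let $H$ be the left side of \eqref{eq:special}. A three-line computation gives
\[
y\bigl(\psi_*+S_*(\psi_*)\bigr)\equiv H+\lambda y^{n+1}\pmod{zA+Ax},
\]
where the scalar $\lambda$ comes from the regularization and is proportional to a coefficient of $H$. The quotient map is injective on $yAy$ and on Lie polynomials of degree $n+1$. Moreover, $H$ is primitive in the quotient and $y^{n+1}$ is not, so the two terms on the right cannot cancel. Both implications follow. The proof needs no ordering of words and no expansion of shuffle products, and it assumes nothing beyond the elementary properties of Hopf algebras.

The two applications in \cite{Ren} are recovered as well.

\begin{Th}[{\cite[Corollary 1]{Schneps2025}, \cite[Theorem 1.4]{Ren}}]\label{th:dmr}
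Equation \eqref{eq:special} holds for all $\psi\in\dmr$.
\end{Th}

\begin{Th}[{\cite[Theorem 1.5]{Ren}}]\label{th:krv}
The formula $J(\psi)=(-\psi(x,z),-\psi(y,z))$ defines an injective morphism of Lie algebras $J:\dmr\to\krvs$.
\end{Th}

Ren obtains Theorem \ref{th:krv} from the embedding theorem of \cite{EF} and an action of the symmetric group $S_3$. We check the defining equations of $\krvs$ directly and need neither of these.

\begin{Rem}
Several ingredients come from earlier work. Those that we use are proved again below.

We owe to \cite{Ren} the idea of comparing the two antipodes and then looking at first and last letters in the alphabet $x,z$. The value of $S_*$ on the generators and the coefficient of $x^ny$ in $H$ are computed there (Proposition 2.3 and Lemma 3.4), and our Lemma \ref{lem:Lie} is a one-sided form of Lemma 2.10 there, with a different proof. In the depth-graded setting, the two antipodes were combined earlier by F.~Brown \cite{Brown}. The analogue of Lemma \ref{lem:antipode} for the plain reversal of words is noted in \cite[Section 1.1]{KM}.

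The substitution in the second half of the proof of Lemma \ref{lem:Lie} is the one by which T.~T.~Q.~Le and J.~Murakami \cite{LM} recover the Drinfeld associator from its convergent words. Lemma \ref{lem:trace}, which serves only for Theorem \ref{th:krv}, is the push-constant property of \cite{Schneps2012} written with cyclic words.
\end{Rem}

{\bf Organization of the paper.} Section \ref{sec:preliminary} contains the notation and three lemmas. Theorem \ref{th:main} is proved in Section \ref{sec:proof}, and Theorems \ref{th:dmr} and \ref{th:krv} in Section \ref{sec:krv}.

\section{Preliminaries}\label{sec:preliminary}

Let $\K$ be a field of characteristic $0$, let $A=\K\langle x,y\rangle$ be graded by the length of words, and put $z=-x-y$. The shuffle coproduct $\Delta:A\to A\otimes A$ is the algebra morphism for which $x$ and $y$ are primitive. Its antipode $S$ is the anti-automorphism $x\mapsto-x$, $y\mapsto-y$. A Lie polynomial $\psi$ is primitive, so $S(\psi)=-\psi$. We write $(P\mid w)$ for the coefficient in $P$ of a word $w$ in $x,y$. If $P$ has no constant term, we define $P_x$ and $P_y$ by $P=P_xx+P_yy$.

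The subalgebra $\W=\K\oplus Ay$ is freely generated by the elements $Y_m=x^{m-1}y$, $m\ge1$. It is a connected graded Hopf algebra for the harmonic coproduct
\begin{equation}\label{eq:coproduct}
\Delta_*(Y_m)=Y_m\otimes1+1\otimes Y_m-\sum_{r=1}^{m-1}Y_r\otimes Y_{m-r},
\end{equation}
and $S_*$ denotes its antipode. The regularization of a homogeneous element $\psi$ of degree $n\ge1$ is
\begin{equation}\label{eq:regularization}
\psi_*=\psi_yy+c\,y^n\in\W,\qquad\text{where}\quad c=\frac{(\psi\mid x^{n-1}y)}{n}.
\end{equation}
All these maps extend to series degree by degree. The signs agree with those of \cite{Ren}.

\subsection{The harmonic antipode}
Define $\theta(P)=S(P)(z,y)$. This is the anti-automorphism of $A$ with $\theta(x)=-z=x+y$ and $\theta(y)=-y$. It sends a Lie polynomial $\psi$ to $-\psi(z,y)$.

\begin{Lemma}\label{lem:antipode}
For all $w\in\W$, we have $yS_*(w)=\theta(w)y$.
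\end{Lemma}

\begin{proof}
By \eqref{eq:coproduct}, the antipode axiom reads $S_*(Y_m)=-Y_m+\sum_{r=1}^{m-1}Y_rS_*(Y_{m-r})$. By induction, $-S_*(Y_m)$ is the sum of all products $Y_{r_1}\cdots Y_{r_k}$ of degree $m$. These products are the words of length $m$ that end in $y$, so
\[
yS_*(Y_m)=-y(x+y)^{m-1}y=\theta(Y_m)y.
\]
The identity passes from $w$ and $w'$ to their product, because
\[
yS_*(ww')=yS_*(w')S_*(w)=\theta(w')\,yS_*(w)=\theta(w')\theta(w)y=\theta(ww')y.\qedhere
\]
\end{proof}

\subsection{Auxiliary results on the quotient by $zA+Ax$}
Let $N$ be the graded subspace $zA+Ax$. We write $P\equiv Q$ when $P-Q\in N$.

\begin{Lemma}\label{lem:yAy}
If $P\in A$ and $yPy\equiv0$, then $P=0$. In particular, $y^k\not\equiv0$ for $k\ge2$.
\end{Lemma}

\begin{proof}
We have $yPy=(x+z)P(x+z)\equiv xPz$. The words in $x,z$ form a basis of $A$, and $N$ is spanned by those that begin with $z$ or end with $x$. No such word occurs in $xPz$.
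\end{proof}

\begin{Lemma}\label{lem:Lie}
Let $H$ be a homogeneous Lie polynomial of degree $m\ge4$, and let $\lambda\in\K$. If $H+\lambda y^m\equiv0$, then $\lambda=0$ and $H=0$.
\end{Lemma}

\begin{proof}
Since $x$ and $z$ are primitive, $\Delta(N)\subset N\otimes A+A\otimes N$. Hence $\Delta(H+\lambda y^m)$ vanishes in $A/N\otimes A/N$. As $H$ is primitive, the component of bidegree $(2,m-2)$ of this element is $\lambda\binom m2\,y^2\otimes y^{m-2}$. So $\lambda=0$ by Lemma \ref{lem:yAy}.

Now $H=zP+Qx$ for some $P,Q\in A$. Adjoin central variables $s,t$ and substitute $x\mapsto x-s$, $z\mapsto z-t$. A bracket does not change when central elements are added to its arguments, so
\[
H=(z-t)P'+Q'(x-s)\qquad\text{for some }P',Q'\in A[s,t].
\]
The linear map $A[s,t]\to A$ that sends $t^iRs^j$ to $z^iRx^j$, for $R\in A$, fixes $H$ and kills both terms on the right. Thus $H=0$.
\end{proof}

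\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Each of the two conditions holds for a series if and only if it holds for all its homogeneous components. So let $\psi$ be a homogeneous Lie polynomial of degree $n\ge3$. With $c$ as in \eqref{eq:regularization}, put
\[
\bar\psi=\psi(z,y),\qquad H=[\psi,x]+[\bar\psi,z],\qquad\lambda=(1+(-1)^n)\,c.
\]
We have $\psi_*=\psi+cy^n-\psi_xx$, and $\theta$ maps $Ax$ into $zA$. Using Lemma \ref{lem:antipode} in the second line and $x+y+z=0$ in the third, we find
\begin{align*}
y\psi_*&\equiv y\psi+cy^{n+1},\\
yS_*(\psi_*)=\theta(\psi_*)y&\equiv-\bar\psi y+(-1)^ncy^{n+1},\\
H\equiv-x\psi+\bar\psi z&\equiv y\psi-\bar\psi y.
\end{align*}
Therefore
\begin{equation}\label{eq:key}
y\bigl(\psi_*+S_*(\psi_*)\bigr)\equiv H+\lambda y^{n+1}.
\end{equation}

\subsection{From (1) to (2)}\label{sec:12}
If $S_*(\psi_*)=-\psi_*$, then $H+\lambda y^{n+1}\equiv0$ by \eqref{eq:key}. Since $n+1\ge4$, Lemma \ref{lem:Lie} gives $\lambda=0$ and $H=0$.

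\subsection{From (2) to (1)}
The coefficient of $x^ny$ in $[\psi,x]$ is $-nc$. Every word of $[\psi,x]$ contains $y$, so the substitution $x\mapsto-x-y$, which turns $[\psi,x]$ into $[\bar\psi,z]$, multiplies the part linear in $y$ by $(-1)^n$. Hence $(H\mid x^ny)=-n\lambda$.

If $H=0$, it follows that $\lambda=0$, so the left side of \eqref{eq:key} lies in $N$. Since $\psi_*+S_*(\psi_*)\in Ay$, Lemma \ref{lem:yAy} gives $\psi_*+S_*(\psi_*)=0$. This completes the proof of Theorem \ref{th:main}. \qed

\begin{Rem}
The coalgebra $A/N$ also explains the bound on the degree. Since $y\equiv0$, the class of $y^3$ is primitive, so it can cancel a Lie polynomial. This does happen for $\psi=[x,y]$. Here $\psi_*=xy+y^2/2$ satisfies (1), while $H\equiv-y^3\not\equiv0$.
\end{Rem}

\section{The double shuffle and symmetric Kashiwara--Vergne Lie algebras}\label{sec:krv}

\begin{Def}[\cite{Racinet}]
The space $\dmr$ consists of the series $\psi\in\mathbb{L}^{\ge3}(x,y)$ such that $\psi_*$ is primitive for $\Delta_*$.
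\end{Def}

Let $D_\psi$ be the derivation $x\mapsto[\psi,x]$, $y\mapsto0$. Racinet \cite[Proposition 4.A.i]{Racinet} proved that $\dmr$ is a Lie algebra for the Ihara bracket
\[
\{\psi_1,\psi_2\}=D_{\psi_1}(\psi_2)-D_{\psi_2}(\psi_1)-[\psi_1,\psi_2].
\]

\begin{proof}[Proof of Theorem \ref{th:dmr}]
An antipode acts by $-1$ on primitive elements, so Theorem \ref{th:main} applies.
\end{proof}

\subsection{The Kashiwara--Vergne Lie algebra}
We recall the definitions of \cite{AT}. A pair $u=(a,b)$ of Lie series defines the derivation $\rho_u:x\mapsto[x,a]$, $y\mapsto[y,b]$. The bracket of $u_1=(a_1,b_1)$ and $u_2=(a_2,b_2)$ is
\[
[u_1,u_2]=\bigl(\rho_{u_1}(a_2)-\rho_{u_2}(a_1)+[a_1,a_2],\ \rho_{u_1}(b_2)-\rho_{u_2}(b_1)+[b_1,b_2]\bigr).
\]
Let $|P|$ denote the class of $P$ modulo the linear span of commutators, taken degree by degree. The pair $(a,b)$ belongs to $\krv$ if
\begin{equation}\label{eq:KV}
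[x,a]+[y,b]=0\qquad\text{and}\qquad|xa_x+yb_y|=|f(x+y)-f(x)-f(y)|
\end{equation}
for some power series $f$ in one variable. It belongs to $\krvs$ if in addition $b=\tau(a)$, where $\tau$ is the automorphism exchanging $x$ and $y$.

\subsection{Cyclic words of a double shuffle element}
We use two classical facts, for which see \cite[Chapters 1 and 3]{Reutenauer}. In a free algebra on primitive generators, the primitive elements are the Lie polynomials in these generators (Friedrichs). The series $\log(e^Pe^Q)-P-Q$ is a sum of iterated brackets of $P$ and $Q$ (Baker--Campbell--Hausdorff).

\begin{Lemma}\label{lem:trace}
Let $\psi\in\dmr$ be homogeneous of degree $n$, and let $c$ be as in \eqref{eq:regularization}. Then
\[
|y\psi_y|=c\,|(x+y)^n-x^n-y^n|,
\]
and $c=0$ if $n$ is even.
\end{Lemma}

\begin{proof}
By \eqref{eq:coproduct}, the series $G=1-\sum_{m\ge1}Y_m=(1-x)^{-1}(1-x-y)$ is group-like for $\Delta_*$. So the homogeneous components $U_m$ of $-\log G$ are primitive. They generate $\W$ freely, because $U_m-Y_m$ is a polynomial in $Y_1,\dots,Y_{m-1}$. Hence $\psi_*$ is a multiple of $U_n$ plus a sum of brackets, and comparing the coefficients of $Y_n$ shows that the multiple is $nc\,U_n$.

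The Baker--Campbell--Hausdorff formula gives $|\log G|=|\log(1-x-y)-\log(1-x)|$, so that $n|U_n|=|(x+y)^n-x^n|$. Thus $|\psi_yy+cy^n|=c\,|(x+y)^n-x^n|$, which is the first claim. The second claim is the equality $\lambda=0$ of Section \ref{sec:12}.
\end{proof}

\subsection{Proof of Theorem \ref{th:krv}}
Let $\chi$ be the automorphism that fixes $x$ and exchanges $y$ and $z$. Then $J(\psi)=(a,b)$ with $a=-\chi(\psi)$ and $b=\tau(a)$. In particular, $J$ is injective and the symmetry condition holds.

To check \eqref{eq:KV}, we may assume that $\psi\in\dmr$ is homogeneous of degree $n$. The first equation is the image under $\chi$ of \eqref{eq:special}, which holds by Theorem \ref{th:dmr}. Its terms ending in $y$ give $b=xa_y+yb_y$. Since $a$ and $b$ are sums of brackets,
\[
0=|a|+|b|=|xa_x+yb_y|-|za_y|.
\]
From $a=-\chi(\psi_x)x-\chi(\psi_y)z$ we get $a_y=\chi(\psi_y)$. By Lemma \ref{lem:trace},
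\[
|xa_x+yb_y|=|\chi(y\psi_y)|=c\,|(-y)^n-x^n-z^n|=c\,|(x+y)^n-x^n-y^n|,
\]
where the last step uses that $n$ is odd or $c=0$. Hence $J(\psi)\in\krvs$.

Finally, let $\psi_1,\psi_2\in\dmr$ and $u_i=J(\psi_i)$. The derivation $\rho_{u_i}$ sends $x$ to $[\chi(\psi_i),x]$ and kills $z$, so $\rho_{u_i}\circ\chi=\chi\circ D_{\psi_i}$. The first component of $[u_1,u_2]$ is therefore
\[
\chi\bigl(-D_{\psi_1}(\psi_2)+D_{\psi_2}(\psi_1)+[\psi_1,\psi_2]\bigr)=-\chi(\{\psi_1,\psi_2\}).
\]
Each $\rho_{u_i}$ commutes with $\tau$, so the second component is the image of the first under $\tau$. Thus $[J(\psi_1),J(\psi_2)]=J(\{\psi_1,\psi_2\})$. \qed

\end{document}
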